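\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title{Products of curves as ball quotients: a uniform construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Stover states that for all $g_1, g_2 \ge 0$ some product of curves of genera $g_1$ and $g_2$ is birational to a compact quotient of the ball $\bbB^2$. This paper gives a short proof that treats all pairs of genera by one construction. If two curves cover $\bbP^1$ with branching only over $0, 1, \infty$ and with all ramification indices equal to $1$ or $5$, then their product is birational to a ball quotient. Such curves exist in every genus. The only deep input is Yau's theorem for smooth surfaces.
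\end{abstract}

\section{Introduction}\label{sec:Intro}

Let $\bbB^2$ be the unit ball in $\bbC^2$. A \emph{compact ball quotient orbifold} is a space $\Gamma \bs \bbB^2$, where $\Gamma < \PU(2,1)$ is a cocompact lattice that may have torsion. Such a space is a normal projective surface, and little is known about which birational classes occur. This problem is close to Gromov's question of whether every variety has a deformation dominated by a ball quotient; see \cite[Question 1.1]{Stover}.

Rational examples appear in the work of Deligne and Mostow \cite{DM}, and an example birational to a product of elliptic curves comes from work of Hirzebruch \cite{HirzebruchChern}. The subject of this paper is the following theorem of Stover \cite[Thm.\ 1.2]{Stover}.

\begin{thm}\label{thm:Main}
For all integers $g_1, g_2 \ge 0$, there are smooth projective curves $C_1$, $C_2$ of genera $g_1$, $g_2$ and a cocompact lattice $\Gamma < \PU(2,1)$ such that $\Gamma \bs \bbB^2$ is birational to $C_1 \times C_2$.
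\end{thm}

The proof in \cite{Stover} builds two orbifolds, for the genera $(2,2)$ and $(1,1)$, using the orbifold uniformization theorem of \cite{KNS}. It takes $(0,0)$ from \cite{DM} and treats the other pairs by four further constructions. For $g_1 = 1$ and $g_2 \ge 2$, the construction in the arXiv version \cite[Prop.\ 7.6]{Stover} provides only a dominant rational map to the product. The proof below gives a birational map in every case, including this one, and it needs no orbifold uniformization.

Set $S = \{0, 1, \infty\} \subset \bbP^1$. Call a nonconstant morphism $f : C \to \bbP^1$ from a smooth connected projective curve a \emph{$5$-Belyi map} if it is unbranched outside $S$ and each of its ramification indices is $1$ or $5$. The map need not be Galois, and both indices may occur in the same fiber.

\begin{thm}\label{thm:Belyi}
If $C_1$ and $C_2$ admit $5$-Belyi maps, then $C_1 \times C_2$ is birational to a compact ball quotient orbifold.
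\end{thm}

The proof has two steps. In \S\ref{sec:Arrangement}, a Chern number calculation shows that every surface branched to order five along ten curves on a blowup of $\bbP^1 \times \bbP^1$ is a smooth ball quotient. In \S\ref{sec:Cover}, a Galois closure produces one such surface with a finite quotient birational to $C_1 \times C_2$. Theorem \ref{thm:Main} then follows in \S\ref{sec:Curves}, which writes down a $5$-Belyi map of each genus.

Several ingredients come from earlier work. The ten curves and the calculation in \S\ref{sec:Arrangement} are Hirzebruch's \cite{HirzebruchLines}, who applied them to an abelian cover; see also \cite[\S 5]{BC}. The calculation is repeated here for completeness. Stover showed that his $(2,2)$ example covers the same arrangement \cite[\S 4]{Stover}. His genus two curve and its \'etale covers are reused in \S\ref{sec:Curves}, and a genus one subgroup of a triangle group already appears in \cite[Lem.\ 7.5]{Stover}. The projections to the two factors of $\bbP^1 \times \bbP^1$ are forgetful maps of the kind studied by Deraux \cite{Deraux}; see \cite{LS} for another use of maps from ball quotients to curves. Adjoining radicals to even out ramification is the classical device behind Abhyankar's lemma. What this paper adds is the observation that Hirzebruch's calculation applies to the Galois closure in \S\ref{sec:Cover} for \emph{any} pair of $5$-Belyi maps. This puts genus zero and genus one on the same footing as higher genus.

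\section{Smooth ball quotients}\label{sec:Yau}

All varieties are over $\bbC$, and $e$ denotes the topological Euler characteristic. A \emph{smooth ball quotient} is a surface $\Pi \bs \bbB^2$, where $\Pi < \PU(2,1)$ is a torsion-free cocompact lattice.

\begin{thm}[Yau \cite{Yau}]\label{thm:Yau}
A smooth connected projective surface $X$ with $K_X$ ample and $K_X^2 = 3e(X)$ is a smooth ball quotient.
\end{thm}

Orbifolds enter only through the following standard fact.

\begin{lem}\label{lem:Quotient}
If $G$ is a finite group of automorphisms of a smooth ball quotient $X = \Pi \bs \bbB^2$, then $X/G$ is a compact ball quotient orbifold.
\end{lem}

\begin{proof}
Let $\Gamma < \Aut(\bbB^2) = \PU(2,1)$ consist of all lifts of elements of $G$ to the universal cover $\bbB^2$. It contains $\Pi$ with finite index, so it is a cocompact lattice, and $\Gamma \bs \bbB^2 = X/G$.
\end{proof}

\section{The arrangement}\label{sec:Arrangement}

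Give $\bbP^1 \times \bbP^1$ coordinates $(x,y)$, and let $Z$ be its blowup at the three points $(a,a)$, $a \in S$, with exceptional curves $E_a$. Let $V_a$, $H_a$, and $\Delta$ be the proper transforms of the curves $x = a$, $y = a$, and $x = y$, and set
\[
D = \Delta + \sum_{a \in S} (V_a + H_a + E_a).
\]
The ten components of $D$ are smooth rational curves of self-intersection $-1$. They meet transversally in fifteen nodes, three on each component: $V_a$ meets $H_b$ for $a \neq b$, and $E_a$ meets $V_a$, $H_a$, and $\Delta$. The complement of $D$ is the affine surface
\[
U = \left\{(x,y) \in \bbC^2\ :\ x(x-1)y(y-1)(x-y) \neq 0\right\}.
\]
The group $R$ of invertible regular functions on $U$ is generated by $\bbC^*$ and the five factors of this polynomial.

\begin{lem}\label{lem:Units}
At each point of $D$, every component of $D$ through that point has a local equation belonging to $R$.
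\end{lem}

\begin{proof}
The M\"obius transformations permuting $S$ act diagonally on $Z$ and preserve $U$, hence also $R$. They carry each node to one of the following four, where the usual blowup charts give the stated equations.
\[
\begin{array}{c|cccc}
\text{node} & V_0 \cap H_1 & E_0 \cap V_0 & E_0 \cap H_0 & E_0 \cap \Delta \\ \hline
\text{equations} & x,\ y-1 & y,\ x/y & x,\ y/x & x,\ (x-y)/x
\end{array}
\]
In particular, each component has an element of $R$ vanishing to order one along it. That element has no zeros or poles off $D$, so it is a local equation at every point of the component other than the nodes.
\end{proof}

Let $\pi : X \to Z$ be a finite surjective morphism from a smooth connected projective surface. Say that $\pi$ is \emph{branched to order five along $D$} if it is unramified over $U$ and, at each point over $D$, it is given in suitable local coordinates by
\begin{equation}\label{eq:Local}
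\begin{aligned}
(z_1, z_2) &= (u^5, v) && \text{where } D = \{z_1 = 0\}, \text{ or} \\
(z_1, z_2) &= (u^5, v^5) && \text{where } D = \{z_1 z_2 = 0\}.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:Ball}
If $\pi : X \to Z$ is branched to order five along $D$, then $X$ is a smooth ball quotient.
\end{prop}

\begin{proof}
Each component $A$ of $D$ has $D \cdot A = -1 + 3 = 2$, so $D^2 = 20$. Every other irreducible curve on $Z$ meets $D$, because $U$ is affine. Thus $D$ is ample by the Nakai--Moishezon criterion \cite[Thm.\ V.1.10]{Hartshorne}.

The seven curves $x = a$, $y = a$, $x = y$ form a divisor of bidegree $(4,4)$ on $\bbP^1 \times \bbP^1$, with a triple point at each $(a,a)$. Its pullback to $Z$ is $D + 2\sum E_a$, so $D \sim -2K_Z$. The ramification formula now gives
\[
K_X \equiv \pi^*\!\left(K_Z + \frac{4}{5} D\right) \equiv \frac{3}{10}\, \pi^* D.
\]
Since $\pi$ is finite, $K_X$ is ample. If $N$ is the degree of $\pi$, then
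\[
K_X^2 = \frac{9}{100} \cdot 20 N = \frac{9}{5} N.
\]

The function $x$ makes $U$ a bundle of four-punctured spheres over a three-punctured sphere, so $e(U) = 2$. The smooth locus of $D$ consists of ten three-punctured spheres. Over $U$, the smooth locus of $D$, and the nodes, $\pi$ restricts to topological coverings of degrees $N$, $N/5$, and $N/25$, respectively. Therefore
\[
e(X) = N\left(2 - \frac{10}{5} + \frac{15}{25}\right) = \frac{3}{5} N,
\]
and Theorem \ref{thm:Yau} applies.
\end{proof}

\section{The Galois closure}\label{sec:Cover}

Fix $5$-Belyi maps $f_j : C_j \to \bbP^1$ for $j = 1,2$. The map $f_1 \times f_2$ makes the function field $F = \bbC(C_1 \times C_2)$ a finite extension of $\bbC(x,y) = \bbC(Z)$. Let $L$ be the Galois closure over $\bbC(Z)$ of
\[
F\!\left(\sqrt[5]{x},\ \sqrt[5]{x-1},\ \sqrt[5]{y},\ \sqrt[5]{y-1},\ \sqrt[5]{x-y}\right),
\]
and let $\pi : X \to Z$ be the normalization of $Z$ in $L$. Then $X$ is a normal connected projective surface, $\pi$ is finite, and $\Gal(L/\bbC(Z))$ acts on $X$ by automorphisms.

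\begin{lem}\label{lem:Branched}
The surface $X$ is smooth, and $\pi$ is branched to order five along $D$.
\end{lem}

\begin{proof}
The map $f_1 \times f_2$ is unramified over $U$, and so are the covers defined by the five radicals. Over $U$, the map $\pi$ is the smallest regular covering that dominates all of these. It is therefore unramified there, and a loop $\gamma$ in $U$ lifts to closed loops in $X$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] the loops $x \circ \gamma$ and $y \circ \gamma$ in $\bbP^1 \ssm S$ have trivial monodromy for $f_1$ and $f_2$, respectively;
\item[(b)] for every $r \in R$, the winding number of $r \circ \gamma$ about $0$ is divisible by $5$.
\end{itemize}

Suppose $p \in D$ lies on exactly $k$ components, so $k \in \{1,2\}$. By Lemma \ref{lem:Units}, there are local coordinates $(z_1, z_2)$ centered at $p$ in which $D = \{z_1 \cdots z_k = 0\}$ and $z_1, \dots, z_k \in R$. Since $x$ and $y$ are morphisms $Z \to \bbP^1$, there is a coordinate bidisk $W$ around $p$ so small that each of $x(W)$ and $y(W)$ lies in a disk containing at most one point of $S$. The winding numbers of $z_1, \dots, z_k$ identify $\pi_1(W \ssm D)$ with $\bbZ^k$.

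A loop $\gamma$ in $W \ssm D$ with closed lifts has class in $5\bbZ^k$, by (b). Conversely, suppose that $\gamma$ is homotopic to $\delta^5$ for a loop $\delta$ in $W \ssm D$. Then (b) holds. By the choice of $W$, the monodromy of $f_1$ along $x \circ \delta$ is a power of the local monodromy at a point of $S$. That local monodromy has cycles of length $1$ or $5$ only, so the monodromy along $x \circ \gamma$ is trivial. The same is true for $f_2$ and $y$, so (a) holds as well.

Each component of $\pi^{-1}(W \ssm D)$ is thus the covering of $W \ssm D$ associated with $5\bbZ^k$, which is the covering given by \eqref{eq:Local}. By the Riemann extension theorem, a finite normal cover of $W$ is determined by its restriction to $W \ssm D$. Hence each component of $\pi^{-1}(W)$ is a bidisk that maps to $W$ by \eqref{eq:Local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Belyi}]
By Lemma \ref{lem:Branched} and Proposition \ref{prop:Ball}, $X$ is a smooth ball quotient. Let $G = \Gal(L/F)$. Then $X/G$ is a compact ball quotient orbifold by Lemma \ref{lem:Quotient}, and its function field is $L^G = F = \bbC(C_1 \times C_2)$.
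\end{proof}

\begin{rem}
The birational map $X/G \dashrightarrow C_1 \times C_2$ is a morphism. Indeed, $X/G$ and $C_1 \times C_2$ are the normalizations in $F$ of $Z$ and $\bbP^1 \times \bbP^1$, respectively, so the blowdown map lifts.
\end{rem}

\begin{rem}
Applying Lemma \ref{lem:Quotient} to all of $\Gal(L/\bbC(Z))$ gives a lattice whose quotient is $Z$ with orbifold weight $5$ along $D$. This is the arithmetic Deligne--Mostow lattice with weights $(2,2,2,2,2)/5$; see \cite{DM} and \cite[\S 4]{Stover}. The lattice for $C_1 \times C_2$ is a subgroup of index $\deg(f_1)\deg(f_2)$ in it, so the lattices constructed here are all arithmetic and commensurable. This identification is not used in the proofs.
\end{rem}

\section{The curves}\label{sec:Curves}

\begin{lem}\label{lem:Curves}
For every $g \ge 0$, some curve of genus $g$ admits a $5$-Belyi map.
\end{lem}

\begin{proof}
For $g = 0$, take the identity map of $\bbP^1$.

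For $g = 1$, consider the following permutations of six letters, composed from right to left:
\[
\alpha = (1\,2\,3\,4\,5), \qquad \beta = (2\,4\,3\,5\,6), \qquad \alpha\beta = (1\,2\,5\,6\,3).
\]
They generate a transitive group. By the Riemann existence theorem, there is a connected cover of $\bbP^1$ of degree six, unbranched outside $S$, with local monodromies $\alpha$, $\beta$, and $(\alpha\beta)^{-1}$. These are $5$-cycles, so the cover is a $5$-Belyi map. The Riemann--Hurwitz formula gives $2g - 2 = -12 + 3 \cdot 4 = 0$.

For $g \ge 2$, let $C$ be the smooth projective model of $w^5 = z(z-1)$. The degree five map $z : C \to \bbP^1$ is totally ramified over $S$ and unramified elsewhere. It is therefore a $5$-Belyi map, and $C$ has genus two. A surjection $\pi_1(C) \to \bbZ/(g-1)$ defines a connected \'etale cover of $C$ of genus $g$, and its composition with $z$ is again a $5$-Belyi map.
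\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Choose $C_j$ of genus $g_j$ by Lemma \ref{lem:Curves}, and apply Theorem \ref{thm:Belyi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
I.~Bauer and F.~Catanese, \emph{On rigid compact complex surfaces and manifolds}, Adv. Math. \textbf{333} (2018), 620--669.

\bibitem{DM}
P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{63} (1986), 5--89.

\bibitem{Deraux}
M.~Deraux, \emph{Forgetful maps between Deligne--Mostow ball quotients}, Geom. Dedicata \textbf{150} (2011), 377--389.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{HirzebruchLines}
F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in Arithmetic and geometry, Vol.\ II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

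\bibitem{HirzebruchChern}
F.~Hirzebruch, \emph{Chern numbers of algebraic surfaces: an example}, Math. Ann. \textbf{266} (1984), 351--356.

\bibitem{KNS}
R.~Kobayashi, S.~Nakamura, and F.~Sakai, \emph{A numerical characterization of ball quotients for normal surfaces with branch loci}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{65} (1989), 238--241.

\bibitem{LS}
A.~Lubotzky and M.~Stover, \emph{Finite groups and complex projective surfaces}, arXiv:2512.19505.

\bibitem{Stover}
M.~Stover, \emph{Products of curves as ball quotients}, arXiv:2312.05699.

\bibitem{Yau}
S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.

\end{thebibliography}

\end{document}
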